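# Perfect Qubits - Simulating oracle circuits below the size of the state vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect Intermediate-Scale Quantum (PISQ) computing develops quantum algorithms on classical simulators of noiseless qubits. Its reach is limited by the $2^n$ amplitudes of the state vector. We go below this limit for circuits in which $k$ oracle layers alternate with arbitrary Clifford circuits. An oracle layer is any classical reversible computation with phases, whatever its number of gates. We estimate any amplitude of such a circuit to additive error $\varepsilon$ in time and memory $\varepsilon^{-2/k}2^{n(1-1/k)}$, up to polynomial factors. For every fixed $k$, the exponent is optimal for black-box oracles. This determines the classical running time of $k$-fold Forrelation up to polynomial factors in $n$. For $k\ge3$, only its number of queries was previously known to be this small. The algorithm extends to quantum Fourier transforms with a subexponential overhead.

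## 1 Introduction

The cost of writing down a quantum state motivated Feynman's proposal to compute with quantum systems. The same cost now limits those who test quantum algorithms on classical machines. Bertels, Turki, Sarkar, Ashraf and Sarac [1] argue that applications should be developed on simulated **perfect qubits** while the hardware matures. They quote a reach of 28 qubits on an ordinary computer and 70 to 80 on large machines. They also stress that the **oracles** of an algorithm must be included in its evaluation. Their paper is a road map, and it gives no complexity bound behind these figures.

We prove a guarantee on this reach. A budget of $2^q$ in time and memory holds the state vector of about $q$ qubits. For $k\ge2$ oracle layers, with $k$ and the error fixed, we show that the same budget suffices for

$$n=(1-o(1))\,\frac{k}{k-1}\,q$$

qubits. The oracles may contain any polynomial number of gates, and we assume nothing about connectivity, entanglement or sparsity of the states. For black-box oracles, the factor $k/(k-1)$ cannot be improved.

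We first describe the circuits and state the results. We then review what limits the existing simulators and build the algorithm in five steps. After that we apply it to the three fields considered in [1]. We end with the lower bound and the questions that remain open.

## 2 The Simulation Stack

Let $N=2^n$. The model has four components.

- **Oracle layers -** An oracle layer acts as $O|y\rangle=g(y)|\pi(y)\rangle$, where $\pi$ permutes the $n$-bit strings and $|g(y)|\le1$. We are given routines for $\pi$, $\pi^{-1}$ and $g$. Each costs at most $\tau$, with $g$ evaluated to $O(\log(k/\varepsilon))$ bits. Any circuit of NOT, CNOT, Toffoli and diagonal gates is one layer. Ancillas that are restored inside a layer do not count towards $n$.
- **Mixers -** A *Clifford mixer* is any circuit of $H$, $S$ and CNOT gates. A *Fourier mixer* applies quantum Fourier transforms, or their inverses, to a bounded number of disjoint registers.
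- **Circuits -** For $k\ge1$, mixers $C_j$ and basis states $x,x'$, we consider
$$U=C_kO_kC_{k-1}\cdots C_1O_1C_0,\qquad \alpha=\langle x'|U|x\rangle .$$
- **Cost -** We use a random-access machine that can draw uniformly from finite ranges. The notation $\tilde O$ hides polynomials in $n$, $k$, $\tau$, $\log(1/\varepsilon)$ and the length of the mixers' descriptions. To *estimate* a number means to output it within $\varepsilon\in(0,1]$ with probability at least $0.99$.

**Theorem 1.** *Suppose that all mixers are Clifford.*

*(a) The amplitude $\alpha$ can be estimated with $\tilde O(\varepsilon^{-2/k}N^{1-1/k})$ bit operations and bits of memory.*

*(b) For every $1\le\Lambda\le N/2$, it can be estimated with memory $\tilde O(\Lambda)$ in time $\tilde O(\Lambda+\varepsilon^{-2}(N/\Lambda)^{k-1})$.*

**Theorem 2.** *If each mixer is Clifford or Fourier, $\alpha$ can be estimated with $2^{O(\sqrt n\log n)}\,\tilde O(\varepsilon^{-2/k}N^{1-1/k})$ operations. Here complex arithmetic, comparisons and elementary functions have unit cost.*

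**Corollary 3.** *Suppose that all mixers are Clifford, and consider expectation values in $U|x\rangle$.*

*(a) A diagonal observable with entries in $[-1,1]$, computable at cost $\tau$, can be estimated within the bound of Theorem 1(a) with $2k+1$ in place of $k$. This includes the probability of any such computable event.*

*(b) For a Pauli observable, the same holds with $2k-1$ in place of $k$.*

Section 6 shows that the exponents in Theorem 1(a) and Corollary 3 are all optimal.

## 3 Quantum Simulation Challenges

The central example is the **$k$-fold Forrelation** of Aaronson and Ambainis [2]. For functions $f_j:\{0,1\}^n\to\{\pm1\}$, read as diagonal matrices, it is

$$\Phi_k=\langle0|H^{\otimes n}f_1H^{\otimes n}f_2\cdots f_kH^{\otimes n}|0\rangle .$$

The existing methods meet the following obstacles on such circuits.

- **Memory against time:** Aaronson and Chen [3] save memory by recomputation, but their running time remains at least $2^n$.
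- **Number of gates:** Tensor contraction is exponential in the treewidth [4]. Stabilizer methods are exponential in the number of non-Clifford gates [5, 6]. Building on the recent refutation of the Exponential Time Hypothesis, Gaspers [7] computes amplitudes of $m$ bounded-size gates in time $2^{O(m/\sqrt{\log m})}$. That bound is below $2^n$ only for $m=O(n\sqrt{\log n})$, whereas one dense quadratic oracle has order $n^2$ gates.
- **Structural promises:** Output probabilities of constant-depth circuits of bounded-size gates can be estimated in polynomial time [8]. Schwarz and Van den Nest [9] simulate certain Fourier circuits whose output is nearly sparse. Our circuits need not satisfy either condition.
- **Queries against time:** The case $k=1$ is covered by Van den Nest [10]. The closest work is by Bravyi, Gosset, Grier and Schaeffer [11]. They estimate $\Phi_2$ in time $O(n\varepsilon^{-1}2^{n/2})$, using random affine subspaces. For general $k$ they use $O(k\varepsilon^{-2/k}N^{1-1/k})$ *queries*, by sparsifying the state before each oracle. Their sampling distribution is obtained from the whole intermediate vector, so this does not save time. We know of no earlier algorithm for $\Phi_k$ with $k\ge3$ that has a running-time exponent below $n$.

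The missing operation is to sparsify the image of a sparse vector under a mixer without computing that image. Uniform subsampling fails, because the image may be concentrated on a few coordinates. Keeping only the large coordinates fails too, because the image may be flat.

We combine the two at every scale, with tools from earlier work. Hashing to find large coefficients comes from sparse Fourier recovery and CountSketch [12, 13]. Nested subsampling with corrections for large coordinates comes from Indyk and Woodruff [14] and Braverman and Ostrovsky [15], who use it to estimate frequency moments. The propagation of variance through the layers follows [11]. Our contribution is an exactly unbiased vector estimator, with small variance in every direction, that can be computed in nearly linear time in the lengths of its input and output.

## 4 The Simulation Roadmap

A sparse vector is stored as the list of its nonzero entries. For $\Lambda\ge1$, a **$\Lambda$-transport** for a linear map $C$ is a randomized routine that turns a list $v$ into a list $w$ with

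$$\mathbb E\,w=Cv,\qquad \mathbb E\,|\langle\varphi,w-Cv\rangle|^2\le\frac{\|\varphi\|^2\|v\|^2}{2\Lambda}\quad\text{for every }\varphi. \tag{1}$$

The first three steps build a transport for one kind of mixer. We work over a prime field $\mathbb F_p$. Theorem 1 needs only $p=2$.

Let $V=\mathbb F_p^d$ with $d\ge1$, and let $\omega=e^{2\pi i/p}$. Fix $0\le h\le d$, and let $K\subseteq V$ be spanned by the first $h$ coordinates. Write $\bar x$ for $x$ with its other coordinates set to zero. Define the unitary

$$G|x\rangle=p^{-h/2}\sum_{y\in x+K}\omega^{\bar x\cdot y}|y\rangle .$$

For $p=2$, this is a Hadamard gate on each of the first $h$ qubits. In Steps 1 to 3, $v$ has $s$ nonzero entries, $\psi=Gv$, and $L=p^\ell$ with $0\le\ell\le d$.

### 4.1 Step 1 - Bucket sums

**Lemma 4.** *Let $B\subseteq V$ be an affine subspace, $R:V\to\mathbb F_p^\ell$ a linear map, and $t\in V$. All $L$ sums*

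$$T(\beta)=\sum_{y\in B,\ Ry=\beta}\omega^{t\cdot y}\psi(y),\qquad\beta\in\mathbb F_p^\ell,$$

*can be computed with $(s+L)\operatorname{poly}(p,d)$ operations.*

*Proof.* If $B$ is empty, all sums vanish. Otherwise let $K_1$ be the intersection of $K$ with the direction space of $B$. Put $K_0=K_1\cap\ker R$ and $W=R(K_1)$. Choose a complement $W'$ of $W$ in $\mathbb F_p^\ell$, and a linear map $\sigma:W\to K_1$ with $R\sigma=\mathrm{id}$.

Take an entry $x$ of $v$. The set $B\cap(x+K)$ is either empty, and then $x$ contributes nothing, or a coset of $K_1$. In the second case, linear algebra finds a point $y_x$ of the coset with $Ry_x\in W'$.

Write $\beta=\beta_1+\beta_2$ with $\beta_1\in W'$ and $\beta_2\in W$. The coset meets bucket $\beta$ only if $\beta_1=Ry_x$, and then it meets it in $y_x+\sigma(\beta_2)+K_0$. With $\xi=\bar x+t$, the contribution of $x$ to $T(\beta)$ is therefore

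$$p^{-h/2}v(x)\,\omega^{\xi\cdot y_x}\Big(\sum_{z\in K_0}\omega^{\xi\cdot z}\Big)\,\mathbf 1[\beta_1=Ry_x]\;\omega^{\xi\cdot\sigma(\beta_2)} .$$

The sum in parentheses is $|K_0|$ if $\xi$ is orthogonal to $K_0$, and zero otherwise. The last factor is a character of $W$.

Each $x$ thus adds one number to one cell of a table indexed by $W'$ and the characters of $W$. This table has $L$ cells. A fast Fourier transform over $W$ for each $\beta_1$ then gives all the sums. ∎

### 4.2 Step 2 - Recovering large amplitudes

Choose the matrix $R$ and the vector $t$ uniformly and independently. Given $B$, apply Lemma 4 to the sets $B\cap\{y_i=b\}$, for $1\le i\le d$ and $b\in\mathbb F_p$. Call the resulting sums $T_{i,b}(\beta)$.

For each bucket $\beta$, form a candidate $\hat y$. Its $i$-th digit is the least $b$ that maximizes $|T_{i,b}(\beta)|$. If $\hat y\in B$ and $R\hat y=\beta$, set

$$a_B(\hat y)=\omega^{-t\cdot\hat y}\sum_bT_{1,b}(\beta).$$

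All other entries of $a_B$ are zero. So $a_B$ is supported on at most $L$ points of $B$.

**Lemma 5.** *For every fixed $B$ and $y\in B$,*

$$\mathbb E_{R,t}\,|\psi(y)-a_B(y)|^2\le\frac{pd}{L}\sum_{y'\in B\setminus\{y\}}|\psi(y')|^2 .$$

*Proof.* Only the bucket $\beta=Ry$ can assign a value to $y$. Let $Z_{i,b}$ be the sum $T_{i,b}(\beta)$ with the term of $y$ left out.

If the candidate of this bucket is $y$, the error is $|\sum_bZ_{1,b}|$. Otherwise the error is $|\psi(y)|$, and some digit has $\hat y_i\ne y_i$. For that digit,

$$|\omega^{t\cdot y}\psi(y)+Z_{i,y_i}|\le|Z_{i,\hat y_i}|,\qquad\text{so}\qquad|\psi(y)|\le|Z_{i,y_i}|+|Z_{i,\hat y_i}| .$$

In both cases, Cauchy–Schwarz bounds the squared error by $p\sum_{i,b}|Z_{i,b}|^2$.

Averaging over $t$ removes the cross terms inside each $|Z_{i,b}|^2$. Each $y'\ne y$ satisfies $Ry'=Ry$ with probability $1/L$. For each of the $d$ values of $i$, it can occur in only one of the sums $Z_{i,b}$. This gives the bound. ∎

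The next step relies on the fact that $\psi(y)$ itself does not appear on the right-hand side.

### 4.3 Step 3 - Removing the bias

Let $J=d-\ell$. Independently of $R$ and $t$, draw a chain

$$V=B_0\supset B_1\supset\dots\supset B_J,$$

where $B_{j+1}$ is a uniformly random affine hyperplane of $B_j$. With products of functions taken pointwise, define

$$u_j=p^j\,\mathbf 1_{B_j}\psi,\qquad \chi_j=p\,\mathbf 1_{B_{j+1}}-\mathbf 1_{B_j}.$$

The routine outputs

$$w=u_J-\sum_{j=0}^{J-1}p^j\chi_j\,a_{B_j}. \tag{2}$$

The set $B_J$ has $L$ points. We compute $u_J$ exactly by Lemma 4, taking $t=0$ and a linear map that is injective on $B_J$.

**Lemma 6.** *The list $w$ has at most $(d+1)L$ entries and is computed with $(s+L)\operatorname{poly}(p,d)$ operations. It satisfies $\mathbb E\,w=\psi$ and*

$$\mathbb E\,|\langle\varphi,w-\psi\rangle|^2\le\frac{p^2d^2}{L}\|\varphi\|^2\|v\|^2\quad\text{for every }\varphi .$$

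*Proof.* The length and the cost follow from Steps 1 and 2. Since $u_0=\psi$ and $u_{j+1}=u_j+\chi_ju_j$, equation (2) gives

$$w-\psi=\sum_{j<J}\chi_j\rho_j,\qquad\text{where }\rho_j=u_j-p^ja_{B_j}. \tag{3}$$

Condition on $R,t,B_0,\dots,B_j$, which determine $\rho_j$, and put $m=|B_j|\ge p$. A point of $B_j$ lies in $B_{j+1}$ with probability $1/p$. The affine group is transitive on pairs of distinct points, so two distinct points both lie in $B_{j+1}$ with probability

$$\frac1p\cdot\frac{m/p-1}{m-1}\le\frac1{p^2}. \tag{4}$$

For distinct $y,y'\in B_j$, it follows that

$$\mathbb E\,\chi_j(y)=0,\qquad\mathbb E\,\chi_j(y)^2=p-1,\qquad\mathbb E\,\chi_j(y)\chi_j(y')=-\frac{p-1}{m-1}.$$

The terms of (3) are therefore martingale differences, and $\mathbb E\,w=\psi$. Under the same conditioning,

$$\mathbb E\,|\langle\varphi,\chi_j\rho_j\rangle|^2=\frac{p-1}{m-1}\Big(m\sum_y|\varphi(y)\rho_j(y)|^2-|\langle\varphi,\rho_j\rangle|^2\Big)\le p\sum_y|\varphi(y)|^2|\rho_j(y)|^2. \tag{5}$$

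Now remove the conditioning. The vector $\rho_j$ equals $p^j(\psi-a_{B_j})$ on $B_j$ and vanishes elsewhere. By (4), two distinct points both lie in $B_j$ with probability at most $p^{-2j}$. Lemma 5 then gives, for every $y\in V$,

$$\mathbb E\,|\rho_j(y)|^2\le p^{2j}\,\frac{pd}{L}\sum_{y'\ne y}\Pr[y,y'\in B_j]\,|\psi(y')|^2\le\frac{pd}{L}\|\psi\|^2. \tag{6}$$

Martingale differences are orthogonal. We insert (6) into (5), sum over the $J\le d$ levels, and use $\|\psi\|=\|v\|$. ∎

Take the least $\ell$ with $p^\ell\ge2p^2d^2\Lambda$. If that exceeds $d$, take $\ell=d$, in which case $w=\psi$. We obtain a $\Lambda$-transport for $G$ with cost $(s+\Lambda)\operatorname{poly}(p,d)$ and output length $\Lambda\operatorname{poly}(p,d)$. **The bound on the output length does not depend on $s$**, so the lists do not grow from layer to layer.

Call a possibly rectangular matrix a **selector** if it has at most one nonzero entry in each row and column, all entries have modulus at most one, and its columns are efficiently computable. Selectors are contractions and do not lengthen lists. By (1), a transport for $G$ gives one for $PGQ$ whenever $P$ and $Q$ are selectors.

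### 4.4 Step 4 - Passing through the circuit

Set $\phi_0=|x\rangle$. For $j=1,\dots,k$, let $w_j$ be the output of a $\Lambda$-transport for $C_{j-1}$ on input $\phi_{j-1}$, using fresh randomness. Put $\phi_j=O_jw_j$. One **run** returns $\tilde\alpha=\langle x'|C_k|\phi_k\rangle$.

**Lemma 7.** *If all $C_j$ and $O_j$ are contractions and $\Lambda\le N/2$, then $\mathbb E\,\tilde\alpha=\alpha$ and*

$$\mathbb E\,|\tilde\alpha-\alpha|^2\le\frac1N\Big(\frac N\Lambda\Big)^k .$$

*Proof.* Put $e_j=w_j-C_{j-1}\phi_{j-1}$ and $\eta=1/(2\Lambda)$. Telescoping gives

$$\tilde\alpha-\alpha=\sum_{j=1}^k\langle b_j,e_j\rangle,\qquad b_j=(C_kO_k\cdots C_jO_j)^\dagger|x'\rangle .$$

The vectors $b_j$ are deterministic and have norm at most one. By (1), the summands are martingale differences, and the $j$-th has second moment at most $\eta\,\mathbb E\|\phi_{j-1}\|^2$.

Summing (1) over an orthonormal basis gives $\mathbb E\|e_j\|^2\le\eta N\,\mathbb E\|\phi_{j-1}\|^2$. Since $e_j$ has conditional mean zero, $\mathbb E\|\phi_j\|^2\le(1+\eta N)\,\mathbb E\|\phi_{j-1}\|^2$. Hence

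$$\mathbb E\,|\tilde\alpha-\alpha|^2\le\eta\sum_{j=0}^{k-1}(1+\eta N)^j=\frac{(1+\eta N)^k-1}{N}.$$

Finally, $1+\eta N\le N/\Lambda$ because $\Lambda\le N/2$. ∎

*Proof of Theorem 1.* By the canonical form of Bravyi and Maslov [16], every Clifford circuit equals $PGQ$ up to a global phase. Here $G$ is a layer of Hadamard gates, and $P$ and $Q$ permute the basis states and multiply them by powers of $i$. This form is computable in polynomial time. The global phase is found by comparing one nonzero matrix element, using the phase-sensitive Clifford simulator of [5].

Each mixer therefore has explicit matrix elements and a transport with $p=2$ and $d=n$. One run costs $\tilde O(\Lambda)$.

Round each value $g(y)$ towards zero to a dyadic complex number within $\varepsilon/(4k)$. The layers remain contractions, and $\alpha$ moves by at most $\varepsilon/4$. Every list then consists of dyadic complex numbers times a known common factor, which is a product of powers of $\sqrt2$ and $e^{i\pi/4}$. This factor does not affect the comparisons in Step 2. Each layer adds $O(n+\log(k/\varepsilon))$ bits to the numbers. So the runs can be carried out exactly, with polynomial bit cost per operation.

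Average $\lceil400\,\varepsilon^{-2}(N/\Lambda)^k/N\rceil$ independent runs. By Lemma 7 and Chebyshev's inequality, the sampling error is at most $\varepsilon/2$ with probability at least $0.99$. Rounding the output within $\varepsilon/4$ proves (b).

For (a), take $\Lambda=(400/\varepsilon^2)^{1/k}N^{1-1/k}$, so that one run suffices. If this exceeds $N/2$, the full state vector already meets the bound. ∎

*Proof of Corollary 3.* The adjoint of an oracle layer is an oracle layer, and so is a diagonal observable $D$. Thus $U^\dagger DU$ has $2k+1$ oracle layers.

If $D$ is a Pauli operator instead, then so is $C_k^\dagger DC_k$. The product $O_k^\dagger C_k^\dagger DC_kO_k$ is then a single oracle layer, and $U^\dagger DU$ has $2k-1$ layers. In both cases apply Theorem 1 to $\langle x|U^\dagger DU|x\rangle$. ∎

### 4.5 Step 5 - Fourier mixers

A group of order $2^m$ that is cyclic has too few subgroups for Step 3. We therefore transfer its Fourier transform to a vector space. We use the Taylor expansion of Anderson and Dahleh [17]. The passage through coprime factors to factors of equal size is in the spirit of Harvey and van der Hoeven [18].

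*Proof of Theorem 2.* We may assume $k\le n$ and $\varepsilon\ge N^{-1/2}$, since otherwise the state vector meets the bound. We may also assume that $n$ is large. An inverse transform is a forward transform followed by a permutation, so we treat only forward transforms.

Let $F_A$ be the unitary Fourier matrix of order $A$, and let $M\ge A$. For $0\le y<A$, put $u(y)=\lfloor yM/A\rfloor$ and $\theta(y)=y-Au(y)/M$. Then $u$ is injective, $0\le\theta(y)<1$, and

$$e^{2\pi ixy/A}=e^{2\pi ixu(y)/M}\,e^{2\pi i\theta(y)x/A}.$$

Expanding the last factor gives

$$F_A=\sqrt{M/A}\;\sum_{j\ge0}\frac{(2\pi i)^j}{j!}\,P_jF_MQ_j, \tag{7}$$

with the selectors $P_j=\sum_{y<A}\theta(y)^j|y\rangle\langle u(y)|$ and $Q_j=\sum_{x<A}(x/A)^j|x\rangle\langle x|$.

Let $\lambda=\lceil\sqrt n\rceil$. By the prime number theorem there are primes $q_1<\dots<q_\lambda$ in $[2^\lambda,2^{\lambda+1}]$, and trial division finds them within our budget. Set $p=q_\lambda$. For a register of $m$ qubits, let $r=\lceil m/\lambda\rceil\le\lambda$ and proceed as follows.

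1. Apply (7) with $A=2^m$ and $M=q_1\cdots q_r$.
2. By the Chinese remainder theorem, $F_M$ equals $F_{q_1}\otimes\dots\otimes F_{q_r}$ up to explicit permutations of its rows and columns.
3. Apply (7) to each $F_{q_i}$, with $M=p$.

The moduli of the resulting coefficients sum to $e^{2\pi(r+1)}(p^r/2^m)^{1/2}$, and $p^r/2^m\le2^{\lambda+r}$.

Do this for each register, and embed each idle qubit in one digit of $\mathbb F_p$. Products and tensor products of selectors are selectors. The mixer becomes

$$C=\sum_\nu c_\nu P_\nu GQ_\nu,\qquad\Gamma:=\sum_\nu|c_\nu|=2^{O(\sqrt n)}.$$

Here $G$ acts on $\mathbb F_p^d$ with $d\le n$, and the multi-index $\nu$ has $O(\sqrt n)$ components.

Keep the terms whose components are all below $j_0$. The discarded coefficients have total modulus at most $O(\sqrt n)\,\Gamma\sum_{j\ge j_0}(2\pi)^j/j!$. This is at most $\delta=\varepsilon/(8k)$ for some $j_0=O(n)$, which leaves $2^{O(\sqrt n\log n)}$ terms.

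Dividing the truncated sum by $1+\delta$ gives a contraction $\tilde C$ with $\|\tilde C-C\|\le2\delta$. Replacing the Fourier mixers among $C_0,\dots,C_{k-1}$ in this way moves $\alpha$ by at most $\varepsilon/4$. The matrix elements of $C_k$ are explicit, so it needs no replacement.

Run an independent $\Gamma^2\Lambda$-transport for each remaining term, and add the outputs with their coefficients. The variances add and $\sum|c_\nu|^2\le\Gamma^2$, so this is a $\Lambda$-transport for $\tilde C$. Since $p=2^{O(\sqrt n)}$, its cost is $2^{O(\sqrt n\log n)}(s+\Lambda)$. Its output length is at most $2^{O(\sqrt n\log n)}\Lambda$, whatever $s$ is. Lemma 7, with $\Lambda$ chosen as for Theorem 1(a), completes the proof. ∎

**Other end states.** In the arithmetic model, $C_0|x\rangle$ may be replaced by any unit vector $\psi_0$ for which we can efficiently compute amplitudes and sample $y$ from $|\psi_0(y)|^2$. As in [11], the average of $\lceil2\Lambda\rceil$ independent vectors $\psi_0(y)|y\rangle/|\psi_0(y)|^2$ satisfies (1). Likewise, $C_k^\dagger|x'\rangle$ may be any unit vector with efficiently computable amplitudes.

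## 5 Quantum field examples

In this section the error and the number of rounds $r$ are constants.

### 5.1 Earth Observation

A quantum kernel classifier [19] can encode an image $z$ as $(D_zH^{\otimes n})^r|0\rangle$, where $D_z$ is a diagonal unitary that depends on the data. In the overlap of two such states, the two middle diagonal layers merge, leaving $2r-1$. A kernel entry can therefore be estimated in time $\tilde O(N^{1-1/(2r-1)})$, which is $\tilde O(2^{2n/3})$ for two rounds. The standard two-layer IQP encoding already has a polynomial-time algorithm [20]. Our bound holds for every efficiently computable phase function.

### 5.2 Quantum Chemistry

The split-operator method [21] propagates a wave packet on a grid of $N$ points. It alternates diagonal potential and kinetic phases, separated by Fourier transforms. With $r$ symmetric steps there are $2r+1$ diagonal layers.

Take a bounded number of coordinates, an efficiently computable potential, and an initial packet that can be evaluated and sampled. Theorem 2 then estimates the autocorrelation of the discretized evolution with $N^{1-1/(2r+1)+o(1)}$ operations. This is **sublinear in the size of the grid**, and it requires no smoothness of the potential.

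### 5.3 Quantum Genomics

QuASeR [22] treats genome assembly with the quantum approximate optimization algorithm. Each round applies a diagonal cost layer and the operator

$$e^{-i\beta\sum_aX_a}=H^{\otimes n}e^{-i\beta\sum_aZ_a}H^{\otimes n}.$$

So $r$ rounds give $2r$ oracle layers, whatever the number of couplings. By Corollary 3(a), the probability of obtaining a valid assembly above a given score can be estimated in time $\tilde O(N^{1-1/(4r+1)})$.

For a correlation $\langle Z_aZ_b\rangle$, conjugate $Z_aZ_b$ by the final rotation. This gives four Pauli operators with coefficients of modulus at most one, measured after $2r-1$ layers. By Corollary 3(b), the time is $\tilde O(N^{1-1/(4r-3)})$.

## 6 The Path Forward?

For general oracles, no simulator has a smaller exponent. This follows from a theorem of Bansal and Sinha [23]. For fixed $\kappa\ge2$ and $\delta=2^{-5\kappa}$, distinguishing $\Phi_\kappa\ge\delta$ from $|\Phi_\kappa|\le\delta/2$ with error at most $1/3$ requires $\Omega_\kappa((N/n)^{1-1/\kappa})$ randomized queries.

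**Theorem 8.** *Fix $k\ge2$ and a sufficiently small $\varepsilon>0$, depending only on $k$. Any randomized algorithm that accesses the oracle layers and the diagonal observable only through their routines needs $\Omega_k((N/n)^{1-1/\kappa})$ calls in the worst case. Here $\kappa=k$ for Theorem 1(a), $\kappa=2k+1$ for Corollary 3(a), and $\kappa=2k-1$ for Corollary 3(b).*

*Proof.* An estimate of $\Phi_\kappa$ within $\delta/5$ solves the distinguishing problem. The first case follows because $\Phi_k$ is an amplitude with $k$ oracle layers.

For the other cases, let $\kappa=2m+1$ and use the interference test of [2], with one control qubit and $n-1$ data qubits. Start with Hadamard gates on all qubits. For $j=1,\dots,m$, apply $f_j$ if the control is $0$ and $f_{\kappa+1-j}$ if it is $1$. After each such layer, apply Hadamard gates to the data. The resulting state is $(|0\rangle|a\rangle+|1\rangle|b\rangle)/\sqrt2$, where $a$ and $b$ are real and $\langle a|f_{m+1}|b\rangle=\Phi_\kappa$.

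After a Hadamard gate on the control, $\Phi_\kappa$ is the expectation of the diagonal observable $Z\otimes f_{m+1}$. This uses $k=m$ layers.

Alternatively, apply $f_{m+1}$ when the control is $1$. Then $\Phi_\kappa$ is the expectation of the Pauli operator $X$ on the control. This uses $k=m+1$ layers.

In both circuits, one call to a routine costs at most one query. ∎

In particular, for every fixed $k\ge2$ and small constant error, the classical **time** complexity of $k$-fold Forrelation is $2^{n(1-1/k)}$, up to factors polynomial in $n$.

The results have the following limits.

- **Precision -** The error is additive. The saving shrinks as $\varepsilon$ decreases, and it vanishes at $\varepsilon=N^{-1/2}$.
- **Sampling -** We do not sample the full output distribution. For black-box oracles, that requires $\Omega(N)$ queries even with one layer [3].
- **Number of layers -** At constant error, the saving in Theorem 1 is superpolynomial for $k=o(n/\log n)$. The theorem gives no gain for much deeper alternation.
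- **Explicit circuits -** Theorem 8 concerns black boxes and Clifford mixers. Particular oracles can be easier.
- **Overheads -** The bounds are asymptotic and nothing has been implemented. We claim no specific qubit count for a present-day machine.

Two questions remain open here. The first is whether a layer of arbitrary single-qubit gates has an efficient transport, which would reduce the layer count in Section 5.3. The second is whether the overhead in Theorem 2 can be made polynomial.

## 7 Conclusion

A perfect-qubit simulator can evaluate an oracle circuit without forming its state vector. It suffices to carry a short, unbiased random list from one mixer to the next. For $k$ oracle layers, this lowers the exponent of both time and memory from $n$ to $n(1-1/k)$. Up to polynomial factors in $n$, the time then equals the number of oracle calls that any classical simulator must make.
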